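\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1.3in,vmargin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\newcommand\DD{\mathbb D}
\newcommand\ZZ{\mathbb Z}
\newcommand\CC{\mathbb C}
\newcommand\fg{\mathfrak g}
\newcommand\fk{\mathfrak k}
\newcommand\gl{\mathfrak{gl}}
\newcommand\Hp{H^{pol}}

\begin{document}

\title{The kernel of the cubic Dirac family on a Banach Lie groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hekmati and Mickelsson on the projective family of cubic Dirac operators $\DD_A$ over the action groupoid $G\ltimes\fk$ of a Banach Lie group of unitary operators. The square of the Dirac operator is never computed. Self-adjointness follows from an increasing sequence of invariant subspaces on which the operator is bounded, and the kernel is read off from one positivity identity. This also sharpens finite reducibility: the kernel vanishes away from a single orbit and is irreducible along it.
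\end{abstract}

\maketitle

\section{Introduction}

Families of cubic Dirac operators are a source of explicit cocycles in twisted K-theory. The operator is attached to a quadratic Lie algebra \cite{AM,Ko} and has a version for loop groups \cite{KT,La}. Coupled to connections on the circle, it becomes a projectively equivariant family of Fredholm operators \cite{Mi}. Freed, Hopkins and Teleman showed that for an irreducible representation, of a compact group or of a loop group, the kernels are supported on one orbit \cite{FHT}.

Hekmati and Mickelsson \cite{HM} carried the construction over to the group $G$ of unitary operators on $\ell^2(\ZZ)$ whose commutator with $D=\mathrm{diag}(n)_{n\in\ZZ}$ is Hilbert--Schmidt. The connections are now the self-adjoint Hilbert--Schmidt operators $A\in\fk$. Their main result consists of Theorems 5.1 and 5.2 of \cite{HM}, in the numbering of the arXiv version. It says that the normal ordered Dirac operator $\DD$ is a well-defined unbounded self-adjoint operator, and that the kernel of each member $\DD_A$ of the associated equivariant family is a finite sum of irreducible modules for the quantum Weil algebra of the isotropy group at $A$.

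Their proof goes through the square. It establishes a Casimir formula for $\DD^2$, diagonalizes $\DD^2$ and $\DD_A^2$ in a basis of ordered monomials, extracts a square root, and counts the monomials of eigenvalue zero. The square is also the tool for finding the kernel in \cite{FHT} and in the recent treatment \cite{S}. The general constructions of \cite{Me,SW} concern graded Lie algebras with finite-dimensional components, and do not apply to $G$.

We replace those steps by two observations. First, $\DD$ preserves an increasing sequence of closed subspaces, on each of which it is a bounded perturbation of a finite-dimensional cubic Dirac operator. This gives self-adjointness at once. Second, if $A$ is diagonal and the eigenvalues $d_i$ of $D+A$ are in increasing order, then the two standard commutation relations give, for $v\in\Ker\DD_A$, an identity
$$2\|\tau_{ij}v\|^2=(k+1)(d_i-d_j)\|\gamma_{ij}v\|^2 .$$
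Here $k$ is the level, and $\tau_{ij}$ and $\gamma_{ij}$ are the Lie algebra and Clifford generators. For $i\le j$ the two sides have opposite signs, and this forces $v$ to be a highest weight vector. Nothing remains to be counted. The commutation relations, and the practice of combining them with unitarity, are well known from supersymmetry; see \cite{KT,Wa}. The answer we obtain is the analogue of \cite[Proposition 1.19]{FHT}.

One clause of the original statement needs a correction. Theorem 5.1 of \cite{HM} identifies $\Ker\DD$ with a spin module $\mathrm S_{\fk_0}$, without any condition on the highest weight $\lambda$. This is true for $\lambda=0$. For $\lambda\neq0$ we show that $\Ker\DD=0$, and that $\mathrm S_{\fk_0}$ is instead the kernel of $\DD_A$ at $A=-\lambda/(k+1)$.

The paper is arranged as follows. Section 2 contains two lemmas on $G$, which justify the gauge transformations also used in \cite{HM}. In Section 3 we construct $\DD$ and find the kernel for diagonal connections. Section 4 completes the proof. As in \cite{HM}, it is assumed there that the representation integrates to $G$. Section 5 is a supplement showing that this assumption always holds. Apart from elementary representation theory and operator theory, the only result we quote is Rellich's theorem on analytic eigenvalues.

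\section{The Banach Lie group $G$ and its gauge action}

We regard operators on $\ell^2(\ZZ)$ as matrices, with matrix units $E_{ij}$. The bounded matrices $X$ for which $[D,X]=((i-j)X_{ij})$ is Hilbert--Schmidt form a Banach $*$-algebra $\mathcal B$ with norm $\|X\|+\|[D,X]\|_2$. Its unitary group is $G$, and its skew-adjoint elements form the Lie algebra $\fg$. The norm is equivalent to the one in \cite{HM}, since the off-diagonal part of $X$ has norm at most $\|[D,X]\|_2$. The group acts continuously on $\fk$ by
$$A^g=g^{-1}Ag+g^{-1}[D,g],\qquad\text{that is,}\qquad D+A^g=g^{-1}(D+A)g .$$
Let $\fk_0\subset\fk$ be the space of diagonal matrices. We call $\mu\in\fk_0$ \emph{ordered} if the sequence $i+\mu_i$ is nondecreasing.

\begin{lemma}\label{diag}
Every $G$-orbit in $\fk$ contains an ordered element of $\fk_0$.
\end{lemma}

\begin{proof}
We use Rellich's theorem \cite[Theorem VII.3.9]{Ka}: if $D$ is self-adjoint with compact resolvent and $A$ is bounded and self-adjoint, then $D+sA$, $0\le s\le1$, has an orthonormal eigenbasis $f_n(s)$ which, together with the eigenvalues $d_n(s)$, depends analytically on $s$. Label these so that $d_n(0)=n$, and put $\mu_n=d_n(1)-n$. Since $d_n'=\langle f_n,Af_n\rangle$,
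$$\sum_n\mu_n^2\le\int_0^1\sum_n|\langle f_n(s),Af_n(s)\rangle|^2\,ds\le\|A\|_2^2 .$$
(This is the Hoffman--Wielandt inequality, obtained by the method of \cite{Ka2}.) In particular $\mu_n\to0$, so after relabelling finitely many eigenvectors $\mu\in\fk_0$ is ordered. The unitary matrix $g$ with columns $f_n(1)$ satisfies $[D,g]=g\mu-Ag$. Hence $g\in G$ and $A^g=\mu$.
\end{proof}

Let $G_f\subset G$ and $\fg_f\subset\fg$ consist of the matrices with only finitely many nonzero off-diagonal entries. Clearly $G_f=\exp\fg_f$.

\begin{lemma}\label{dense}
The subgroup $G_f$ is dense in $G$.
\end{lemma}

\begin{proof}
Given $g\in G$, delete its off-diagonal entries outside the square $|i|,|j|\le n$. The resulting matrices $x_n$ converge to $g$ in $\mathcal B$. For large $n$ the binomial series defines $x_n(x_n^*x_n)^{-1/2}$, which lies in $G_f$ and converges to $g$.
\end{proof}

\section{The cubic Dirac operator}

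We begin by recalling the data of \cite{HM}. Fix an integer $k\ge0$, put $\kappa=k+1$, and let $\lambda\in\fk_0$ have integer entries, finitely many of them nonzero. Let $V_\lambda$ be a unitary highest weight module of level $k$. This is an inner product space with operators $e_{ij}=e_{ji}^*$ satisfying
$$[e_{ij},e_{\ell m}]=\delta_{j\ell}e_{im}-\delta_{im}e_{\ell j}+k\,\delta_{j\ell}\delta_{im}(\ell-i),$$
generated by a unit vector $v_\lambda$ with $e_{ii}v_\lambda=\lambda_iv_\lambda$ and $e_{ij}v_\lambda=0$ for $i<j$. A vector killed by all $e_{ij}$ with $i<j$ is orthogonal to the ranges of their adjoints, so it is a multiple of $v_\lambda$. Moreover,
\begin{equation}\label{dom}
\lambda_i-\lambda_j+k(j-i)=\|e_{ji}v_\lambda\|^2\ge0\qquad(i<j).
\end{equation}

The Clifford algebra $Cl(\fk_\CC)$ has generators $\gamma(X)$ with $\gamma(X)^*=\gamma(X^*)$ and $[\gamma(X),\gamma(Y)]_+=2\tr XY$. In particular $\|\gamma(A)\|=\|A\|_2$ for $A\in\fk$. It acts on $\mathbb S=\mathrm S_{\fk_0}\otimes\bigwedge\fk_-$, where the Hilbert space $\mathrm S_{\fk_0}$ is an irreducible $Cl(\fk_0)$-module and $\fk_-$ is the space of strictly lower triangular matrices. The operator $\gamma_{ij}=\gamma(E_{ij})$ is a creation operator for $i>j$ and an annihilation operator for $i<j$. The joint kernel of the annihilation operators is $\mathrm S_{\fk_0}$.

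Let $H$ be the Hilbert completion of $V_\lambda\otimes\mathbb S$, and let $\Omega=v_\lambda\otimes\mathrm S_{\fk_0}$ be its highest weight subspace. Write $\gl_N$ for the matrices supported in the square $|i|,|j|\le N$, and $X_N$ for the truncation of $X$ to that square. We always take $N$ so large that $\lambda\in\gl_N$. Let $H_N$ be the subspace generated from $\Omega$ by the $e_{ij}$ and $\gamma_{ij}$ with $E_{ij}\in\gl_N$, and put $\Hp=\bigcup_NH_N$. Unitary highest weight modules of $\gl_N$ are finite-dimensional, so $H_N$ is the tensor product of $\mathrm S_{\fk_0}$ with a finite-dimensional space. Thus $H_N$ is closed, these generators are bounded on it, and it is preserved by $\gamma(\fk_0)$.

The normal ordered spin operators are
$$s_{ij}=\frac12\sum_\ell\gamma_{i\ell}\gamma_{\ell j}\quad(i\ne j),\qquad s_{ii}=\frac12\sum_{\ell<i}\gamma_{i\ell}\gamma_{\ell i}-\frac12\sum_{\ell>i}\gamma_{\ell i}\gamma_{i\ell}.$$
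An annihilation operator $\gamma_{ij}$ with $E_{ij}\notin\gl_N$ vanishes on $H_N$. Hence, for $E_{ij}\in\gl_N$, only the terms of $s_{ij}$ with $|\ell|\le N$ act on $H_N$, and $s_{ij}$ is defined on $\Hp$. For $i\le j$ each term can be written with an annihilation operator on the right, so $s_{ij}$ vanishes on $V_\lambda\otimes\mathrm S_{\fk_0}$.

Put $t_{ij}=e_{ij}+s_{ij}$ and $t(X)=\sum X_{ij}t_{ij}$, and define $s(X)$ likewise. The Clifford relations give
$$[t(X),\gamma(Y)]=[s(X),\gamma(Y)]=\gamma([X,Y]).$$
Since $s_{ij}$ acts on $H_N$ as a polynomial in the Clifford generators, $\Hp$ is also the space generated from $\Omega$ by the $t_{ij}$ and $\gamma_{ij}$. This is the domain used in \cite{HM}.

\begin{lemma}\label{vanish}
If $i\le j$ and $E_{ij}\notin\gl_N$, then $e_{ij}$ and $s_{ij}$ vanish on $H_N$.
\end{lemma}

\begin{proof}
Both vanish on $\Omega$. For $E_{\ell m}\in\gl_N$, the bracket $[E_{ij},E_{\ell m}]$ is a combination of strictly upper triangular matrix units outside $\gl_N$, and no central term occurs. So commuting $e_{ij}$ or $s_{ij}$ past a generator of $H_N$ produces only operators of the same kind, or annihilation operators that vanish on $H_N$. The claim follows by induction on the number of generators.
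\end{proof}

The cubic Dirac operator of \cite{HM} is
\begin{equation}\label{defD}
\DD=\sum_{i,j}e_{ij}\gamma_{ji}+\frac13\sum_{i>j}s_{ij}\gamma_{ji}+\frac13\sum_{i\le j}\gamma_{ji}s_{ij}.
\end{equation}
The two factors of $e_{ij}\gamma_{ji}$ commute, so every term can be written with an upper triangular generator on the right. By Lemma \ref{vanish}, only the terms with $|i|,|j|\le N$ act on $H_N$. Therefore $\DD$ is a well-defined endomorphism of $\Hp$, and it restricts to a bounded operator on each $H_N$. It is symmetric, because the adjoint exchanges the terms $(i,j)$ and $(j,i)$. On $\Omega$ it equals $\gamma(\lambda)$.

\begin{lemma}\label{rel}
On $H_N$ we have $\DD=\mathcal D_N+\kappa\gamma(D_N)$, where $\mathcal D_N$ commutes with $t(\gl_N)$. On $\Hp$,
\begin{equation}\label{susy}
[\DD,\gamma_{ij}]_+=2t_{ij},\qquad[\DD,t_{ij}]=\kappa(i-j)\gamma_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
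We work on $H_N$, with all indices in $[-N,N]$. The operators
$$e^0_{ij}=e_{ij}-ki\,\delta_{ij},\qquad s^0_{ij}=s_{ij}-i\,\delta_{ij}=\frac14\sum_\ell[\gamma_{i\ell},\gamma_{\ell j}]$$
are commuting representations of $\gl_N$ without central term, the second being the usual spin representation. Put $t^0=e^0+s^0$. The finite-dimensional cubic Dirac operator $\mathcal D_N=\sum(e^0_{ij}+\frac13s^0_{ij})\gamma_{ji}$ commutes with $t^0(\gl_N)$, because the tensor $\sum E_{ij}\otimes E_{ji}$ is invariant.

Moving $\gamma_{ji}$ to the right in the last sum of \eqref{defD} contributes $\frac13\sum_{i\le j}(\gamma_{jj}-\gamma_{ii})=\frac23\gamma(D_N)$. Hence $\DD=\mathcal D_N+(k+\frac13+\frac23)\gamma(D_N)$, which also gives the second relation in \eqref{susy}. Finally,
$$\sum_{\ell,m}[s^0_{\ell m}\gamma_{m\ell},\gamma_{ij}]_+=2s^0_{ij}+\sum_{\ell,m}[\gamma_{ij},s^0_{\ell m}]\gamma_{m\ell}=2s^0_{ij}+\sum_\ell[\gamma_{i\ell},\gamma_{\ell j}]=6s^0_{ij}.$$
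So $[\DD,\gamma_{ij}]_+=2t^0_{ij}+2\kappa i\,\delta_{ij}=2t_{ij}$.
\end{proof}

For $A\in\fk$ we set $\DD_A=\DD+\kappa\gamma(A)$.

\begin{theorem}\label{first}
The operator $\DD$ is unbounded and essentially self-adjoint on $\Hp$, and so is every $\DD_A$. If $\mu\in\fk_0$ is ordered, the closure of $\DD_\mu$ has kernel
$$\Ker\DD_\mu=\begin{cases}\Omega\cong\mathrm S_{\fk_0}&\text{if }\mu=-\lambda/\kappa,\\0&\text{otherwise.}\end{cases}$$
In particular, $\Ker\DD=\mathrm S_{\fk_0}$ if $\lambda=0$, and $\Ker\DD=0$ if $\lambda\ne0$.
\end{theorem}

\begin{proof}
On $H_N$ the operator $\DD$ is bounded and symmetric, so $\DD\pm\sqrt{-1}$ maps $H_N$ onto itself. Thus $(\DD\pm\sqrt{-1})\Hp=\Hp$ is dense, and $\DD$ is essentially self-adjoint. For a unit vector $\xi\in\Omega$ and $i<j$ we have $\|t_{ji}\xi\|^2=\lambda_i-\lambda_j+\kappa(j-i)$. This is unbounded in $j$, so $\DD$ is unbounded by the first relation in \eqref{susy}. Both properties pass to the bounded perturbations $\DD_A$.

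The operator $\DD_\mu$ preserves each $H_N$, so the orthogonal projections onto the $H_N$ preserve its kernel. It is therefore enough to find $K=\Hp\cap\Ker\DD_\mu$. Put $d_i=i+\mu_i$ and $\tau_{ij}=t_{ij}+\kappa\mu_i\delta_{ij}$. Then \eqref{susy} becomes
$$[\DD_\mu,\gamma_{ij}]_+=2\tau_{ij},\qquad[\DD_\mu,\tau_{ij}]=\kappa(d_i-d_j)\gamma_{ij}.$$
For $v\in K$ it follows that
$$2\|\tau_{ij}v\|^2=\langle\DD_\mu\gamma_{ij}v,\tau_{ij}v\rangle=\langle\gamma_{ij}v,\DD_\mu\tau_{ij}v\rangle=\kappa(d_i-d_j)\|\gamma_{ij}v\|^2 .$$
Since $\mu$ is ordered, $\tau_{ij}$ vanishes on $K$ whenever $i\le j$.

Now let $i<j$. Then $\DD_\mu\gamma_{ij}v=2\tau_{ij}v=0$, so $\gamma_{ij}v\in K$. As $\tau_{ii}$ vanishes on $K$,
$$\gamma_{ij}v=[\tau_{ii},\gamma_{ij}]v=0 .$$
Hence $v\in V_\lambda\otimes\mathrm S_{\fk_0}$, and there $e_{ij}v=\tau_{ij}v=0$ for all $i<j$. This shows that $K\subset\Omega$. On $\Omega$ we have $\DD_\mu=\gamma(\lambda+\kappa\mu)$, which is $\|\lambda+\kappa\mu\|_2$ times a unitary operator, and the theorem follows.
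\end{proof}

From now on $\DD_A$ denotes the self-adjoint closure. Note that by \eqref{dom} the sequence $i-\lambda_i/\kappa$ is strictly increasing. In particular $-\lambda/\kappa$ is ordered.

\section{Families of cubic Dirac operators}

Let $X\in\fg_f$. By Lemma \ref{vanish}, for large $N$ the operator $t(X)$ acts on $H_N$ as the bounded skew-adjoint operator $t(X_N)$. So $e^{t(X)}$ is a unitary operator on $H$. As in \cite{HM}, we consider the case where $t$ \emph{integrates to $G$}. This means that there is a strongly continuous projective unitary representation $g\mapsto\hat g$ of $G$ on $H$ which sends $e^X$ to $e^{t(X)}$ for $X\in\fg_f$.

We say that a unitary operator $U$ \emph{implements} $g\in G$ if $U^{-1}\DD_AU=\DD_{A^g}$ for all $A\in\fk$. Subtracting the case $A=0$, we then also have $U^{-1}\gamma(A)U=\gamma(g^{-1}Ag)$. In terms of $R_A=(\DD_A+\sqrt{-1})^{-1}$, the condition reads
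\begin{equation}\label{res}
R_AU=UR_{A^g}.
\end{equation}
Since $\|R_A-R_B\|\le\kappa\|A-B\|_2$, the relation \eqref{res} is preserved when $A$ converges in $\fk$, $g$ converges in $G$, and the unitaries $U$ converge weakly.

\begin{lemma}\label{equiv}
For $X\in\fg_f$, the operator $e^{t(X)}$ implements $e^X$. If $t$ integrates to $G$, then $\hat g$ implements $g$ for every $g\in G$.
\end{lemma}

\begin{proof}
Let $A$ be a finite matrix, and let $N$ be large. On $H_N$ we have $\DD_A=\mathcal D_N+\kappa\gamma(D_N+A)$. With $g=e^X$, conjugation by $e^{t(X)}$ fixes $\mathcal D_N$ and replaces $D_N+A$ by $g^{-1}(D_N+A)g=D_N+A^g$. As $\Hp$ is a core, \eqref{res} holds for finite $A$ and $g\in G_f$. Both claims follow by passing to the limit, using Lemma \ref{dense} for the second.
\end{proof}

Now let $A\in\fk$ be arbitrary. Denote by $\fg_A$ the Lie algebra of its isotropy group, and by $\fg_A'$ the space of Hilbert--Schmidt elements of $\fg_A$, viewed inside $\fk$ through multiplication by $\sqrt{-1}$. By Lemma \ref{diag} there is a $g\in G$ such that $\mu=A^g$ is ordered, and $\Ker\DD_A=\hat g\Ker\DD_\mu$ by Lemma \ref{equiv}. By Theorem \ref{first} this space is zero unless $\mu=-\lambda/\kappa$, and in that case it is $\hat g\,\Omega$.

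For $\mu=-\lambda/\kappa$ the eigenvalues of $D+\mu$ are distinct. So $\fg_\mu$ consists of the diagonal matrices in $\fg$, and $\fg_\mu'=\fk_0$. On $\Omega$, an element $X\in\fg_\mu$ acts by the scalar $\tr\lambda X$, and $Cl(\fk_0)$ acts irreducibly. Conjugation by $\hat g$ carries these actions to those of $\fg_A=g\fg_\mu g^{-1}$ and $Cl(\fg_A')$, up to the additive constants inherent in a projective representation. This establishes the main theorem.

\begin{theorem}\label{second}
The self-adjoint operators $\DD_A$ satisfy $\hat g^{-1}\DD_A\hat g=\DD_{A^g}$ for all $g\in G$ and $A\in\fk$. The kernel of $\DD_A$ is nonzero exactly when $A$ lies on the orbit of $-\lambda/(k+1)$, and it is then an irreducible representation of $U(\fg_A)\otimes Cl(\fg_A')$. In particular, for every $A$ the kernel is a finite direct sum of irreducible representations of this algebra.
\end{theorem}

\begin{remark}
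The isotropy group at $A$ is non-abelian when $D+A$ has a multiple eigenvalue. The argument shows that $\Ker\DD_A=0$ at all such points.
\end{remark}

\section{Integration of highest weight representations}

In \cite{HM} the action of $G$ is obtained from representations of restricted unitary and orthogonal groups; see \cite{NR} for an account of related extension theorems for bounded weights. This section is not needed for the theorem in the form given in \cite{HM}. We include it so that Theorem \ref{second} holds with no assumption on $V_\lambda$ beyond those of Section 3.

\begin{proposition}
The representation $t$ always integrates to $G$.
\end{proposition}

\begin{proof}
A bounded operator that commutes with all the $\DD_A$ commutes with $\gamma(\fk)$ and preserves $\Omega=\Ker\DD_{-\lambda/\kappa}$. By Schur's lemma it is a scalar on $\Omega$. It is then a scalar on $H$, because $\DD$ and the $\gamma_{ij}$ generate $\Hp$ from $\Omega$ by \eqref{susy}. So implementers are unique up to a phase, and a product of implementers implements the product.

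Next let $\xi\in\Omega$ be a unit vector, let $U=e^{t(X)}$ implement $h=e^X\in G_f$, and put $B=h^{-1}[D,h]$. For large $N$, the vector $U\xi$ lies in the highest weight module generated by $\xi$ under $t^0(\gl_N)$. On this module $t^0(D_N)$ has its lowest eigenvalue at $\xi$, and its eigenvalues on $\xi^\perp$ are larger by at least $1$. Since $U^{-1}t^0(D_N)U=t^0(D_N+B)$, we get
\begin{equation}\label{est}
1-|\langle\xi,U\xi\rangle|^2\le\langle\xi,t^0(B)\xi\rangle=\tr(\lambda-\kappa D_N)B=\tr\lambda B+\frac\kappa2\|B\|_2^2 .
\end{equation}
The last step uses $\tr(D_N+B)^2=\tr D_N^2$.

Now let $g_n\in G_f$ converge to $g\in G$, and let $U_n$ implement $g_n$. Pass to a subsequence along which $U_n$ converges weakly to an operator $W$. Then $W$ satisfies \eqref{res}, so $W\DD_{A^g}\subset\DD_AW$ and $W^*\DD_A\subset\DD_{A^g}W^*$ for all $A$. By the first paragraph, $W^*W$ and $WW^*$ are scalars. Applying \eqref{est} to $h=g_m^{-1}g_n$ shows that $|\langle U_m\xi,U_n\xi\rangle|\to1$ as $m,n\to\infty$, whence $\|W\xi\|=1$. So $W$ is unitary, it implements $g$, and the convergence is strong.

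By Lemma \ref{dense}, every $g\in G$ therefore has an implementer $\hat g$, and $g\mapsto\hat g$ is a projective representation. The argument applies to every subsequence, so $\hat g_n\to\hat g$ in $PU(H)$ whenever $g_n\in G_f$ and $g_n\to g$. Since $G_f$ is dense and $PU(H)$ is metrizable in the strong topology, the representation is continuous.
\end{proof}

\end{document}
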